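\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsfonts, amsmath}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newenvironment{proofof}[1]{\medskip\noindent{\emph{Proof of #1.}}}{\hfill\qed\medskip}

\def\Z{{\mathbb Z}}
\def\htop{h_{top}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A short proof of entropy rigidity]{A short proof of entropy rigidity for inverse limit spaces of tent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37B45, 37B40, 37E05}
\keywords{entropy, inverse limit space, tent map, isotopy, semi-conjugacy}

\begin{abstract}
We give a short proof of the theorem of Bruin and \v{S}timac that, on the inverse limit space of the tent map with slope $s \in (\sqrt2,2]$, a homeomorphism isotopic to the power $\sigma^R$ of the shift has topological entropy $|R|\log s$. For $R>0$ the isotopy produces a semi-conjugacy to $\sigma^R$ whose fibers carry no entropy, and for $R=0$ it forces every recurrent point to be fixed. No information on the folding structure of the space is needed.
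\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Inverse limits of one-dimensional maps have served as models of attractors since the work of Williams \cite{W}, and Barge and Martin \cite{BM} realized the inverse limit of any interval map as an attractor in the plane. Much attention has gone to the inverse limit spaces $K_s$ of the tent maps $T_s(x)=\min\{sx,s(1-x)\}$. Barge, Bruin and \v{S}timac \cite{BBS} proved that different slopes give non-homeomorphic spaces. Extending \cite{BJKK,BKRS}, Bruin and \v{S}timac \cite[Theorem 1.3]{BS1} then showed that for $s\in(\sqrt2,2]$ each self-homeomorphism of $K_s$ is isotopic to a power of the shift $\sigma$. In \cite[Theorem 1.1]{BS2} they found that this power determines the entropy:

\begin{theorem}\label{thm:entropy}
Let $\sqrt2<s\le 2$ and $R\in\Z$. Every homeomorphism $h$ of $K_s$ that is isotopic to $\sigma^R$ satisfies $\htop(h)=|R|\log s$.
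\end{theorem}

Together with \cite{BS1}, this gives the entropy of every self-homeomorphism of $K_s$.

The proof in \cite{BS2} is the only one known to us for general $s$. It relies on the analysis of salient points and folding patterns in \cite{BBS}, and on the fact that $h$ and $\sigma^R$ agree at folding points \cite{BS1}. With these tools it builds auxiliary chains, shows that the image of a chain under $h^m$ runs straight through one of them, and then obtains the upper and the lower bound by two separate counts.

In this paper we work directly with the isotopy, which is the hypothesis of the theorem, and use no result from \cite{BBS,BS1,BS2}. Three textbook facts about entropy reduce Theorem~\ref{thm:entropy} to the following statement.

\begin{theorem}\label{thm:structure}
Let $s$, $R$ and $h$ be as in Theorem~\ref{thm:entropy}.
\begin{itemize}
\item[(a)] If $R=0$, then every recurrent point of $h$ is fixed.
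\item[(b)] If $R\ge1$, then there is a continuous surjection $\phi:K_s\to K_s$ with $\phi\circ h=\sigma^R\circ\phi$, and $h$ has zero entropy on every fiber of $\phi$.
\end{itemize}
\end{theorem}

The proof has two ingredients. An isotopy cannot change the order of two points, when that order is read in a sufficiently deep coordinate (Lemma~\ref{lem:order}). And $\sigma^{-1}$ shrinks small connected sets exponentially (Lemma~\ref{lem:shrink}), which makes the limit $\phi=\lim_n\sigma^{-nR}\circ h^n$ exist.

The closest precedent for this approach is the work of Kwapisz \cite{Kw} on solenoids and Knaster continua, which include $K_2$. He proved that homotopic homeomorphisms of these spaces have equal entropy, and that those of positive entropy are semi-conjugate to an algebraic model. Obtaining a semi-conjugacy by such a limit is a classical idea, see Franks \cite{F}. Bruin and \v{S}timac \cite{BS2} pointed out the analogy with skew-products with monotone fiber maps \cite{KS}, but noted that a base map is hard to identify. Theorem~\ref{thm:structure}(b) shows that $\sigma^R$ itself can serve as the base, and our count in the fibers adapts the usual one for monotone interval maps. Orders defined by deep coordinates are studied, for other purposes, by Marciszewski, \'Scis{\l}owska and Vejnar \cite{MSV}, who attribute the idea to R\'o\.zycki. Lemma~\ref{lem:shrink} is the standard expansion estimate for slopes above $\sqrt2$, put in the form familiar from continuum-wise expansive homeomorphisms \cite{Ka}.

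\section{Preliminaries}\label{sec:prelim}

Fix $s\in(\sqrt2,2]$ and write $T=T_s$, $c=1/2$ and $c_1=T(c)=s/2$. The space $K=K_s$ consists of the sequences $x=(\dots,x_{-1},x_0)$ in $[0,c_1]$ with $T(x_{-k-1})=x_{-k}$ for all $k\ge0$. The projections, the metric and the shift are
\[
\pi_k(x)=x_{-k},\qquad d(x,y)=\sum_{k\ge0}2^{-k}|x_{-k}-y_{-k}|,\qquad
\sigma(x)=(\dots,x_{-1},x_0,T(x_0)).
\]
Thus $K$ is compact and $\pi_p\circ\sigma^{-k}=\pi_{p+k}$. Since $x_{-p}$ determines $x_{-p+1},\dots,x_0$,
\begin{equation}\label{eq:fiber}
\pi_p(x)=\pi_p(y)\quad\text{implies}\quad d(x,y)\le2^{-p}.
\end{equation}

Let $h$ be a homeomorphism of $K$. A point $x$ is \emph{recurrent} if $h^{n_i}(x)\to x$ for some sequence $n_i\to\infty$. A set is \emph{$(n,\eps)$-separated} if any two of its points $x\ne y$ satisfy $d(h^k(x),h^k(y))>\eps$ for some $0\le k<n$. For compact $F\subset K$, let $r(n,\eps,F)<\infty$ be the largest cardinality of an $(n,\eps)$-separated subset of $F$. The entropy of $h$ on $F$ is
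\[
\htop(h,F)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log r(n,\eps,F),
\]
and $\htop(h)=\htop(h,K)=\htop(h^{-1})$. We use the following facts.
\begin{itemize}
\item[(E1)] $\htop(\sigma^R)=|R|\log s$. Indeed, $\htop(T)=\log s$ by \cite{MS}, and the shift has the same entropy as its bonding map \cite{Bo1}.
\item[(E2)] If every recurrent point of $h$ is fixed, then $\htop(h)=0$. Indeed, by Poincar\'e recurrence every invariant probability measure is then carried by the fixed points, and the variational principle applies, see \cite{Wa}.
\item[(E3)] If $g$ and $\phi$ are continuous maps of $K$, $\phi$ is onto and $\phi\circ h=g\circ\phi$, then by \cite[Theorem 17]{Bo2}
\[
\htop(g)\le\htop(h)\le\htop(g)+\sup_{y\in K}\htop(h,\phi^{-1}(y)).
\]
\end{itemize}

Let $G_t:K\to K$, $t\in L$, be a family of maps, where $L$ is a compact interval (possibly $[0,\infty]$) and $(x,t)\mapsto G_t(x)$ is continuous. The family is an \emph{isotopy} if each $G_t$ is a homeomorphism. The \emph{track} of $x$ is the path $t\mapsto G_t(x)$. By uniform continuity on $K\times L$, for every $\eps>0$ there is $N$ such that
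\begin{equation}\label{eq:cut}
\text{every track can be cut into $N$ subpaths of diameter $<\eps$.}
\end{equation}

\begin{lem}\label{lem:order}
Let $(G_t)_{t\in[0,b]}$ be an isotopy with $G_0=\id$, and let $\eps>0$. For all sufficiently large $p$ the following holds: if $d(x,y)\ge\eps$ and $\pi_p(x)\le\pi_p(y)$, then $\pi_p(G_t(x))<\pi_p(G_t(y))$ for all $t\in[0,b]$.
\end{lem}

\begin{proof}
On the compact set of triples $(x,y,t)$ with $d(x,y)\ge\eps$, the continuous function $d(G_t(x),G_t(y))$ is positive, so it has a lower bound $\eta>0$. Let $2^{-p}<\eta$. By \eqref{eq:fiber}, the continuous function $t\mapsto\pi_p(G_t(y))-\pi_p(G_t(x))$ has no zero. It is non-negative at $t=0$, hence positive throughout.
\end{proof}

Put $\lambda=s/\sqrt2>1$ and $\delta=c_1-c\in(0,1/2]$.

\begin{lem}\label{lem:shrink}
If $A\subset K$ is connected and $\diam A<\delta$, then $\diam\sigma^{-k}(A)\le2\lambda^{-k}$ for all $k\ge0$.
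\end{lem}

\begin{proof}
Consider the intervals $J_i=\pi_{k-i}(A)$, $0\le i\le k$. They satisfy $J_{i+1}=T(J_i)$ and $|J_k|<\delta$. No two consecutive ones contain $c$. Otherwise the second would contain $[c,c_1]$, and since $T([c,c_1])=[s-s^2/2,c_1]\supset[c,c_1]$, so would $J_k$, which is too short. Hence at most $(k+1)/2$ of $J_0,\dots,J_{k-1}$ contain $c$.

The map $T$ multiplies the length of an interval by at least $s/2$ if the interval contains $c$, and by $s$ if it does not. Therefore $\delta>|J_k|\ge s^k2^{-(k+1)/2}|J_0|$, which gives $|\pi_k(A)|\le\lambda^{-k}$. As this holds for every $k$,
\[
\diam\sigma^{-k}(A)\le\sum_{j\ge0}2^{-j}|\pi_{k+j}(A)|\le2\lambda^{-k}.\qedhere
\]
\end{proof}

\section{Construction of the semi-conjugacy $\phi$}\label{sec:construction}

In this section $h$ is isotopic to $\sigma^R$ with $R\ge1$. Composing with $\sigma^{-R}$, we get an isotopy $(G_t)_{t\in[0,1]}$ from $G_0=\id$ to $G_1=\sigma^{-R}\circ h$. We prolong it to all positive times by
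\[
\Phi_{n+t}=\sigma^{-nR}\circ G_t\circ h^n,\qquad n=0,1,2,\dots,\quad t\in[0,1].
\]
At an integer time $n$ the two definitions agree and give $\Phi_n=\sigma^{-nR}\circ h^n$. So $(\Phi_t)_{t\in[0,b]}$ is an isotopy with $\Phi_0=\id$ for every finite $b$.

\begin{pro}\label{pro:limit}
As $t\to\infty$, the maps $\Phi_t$ converge uniformly to a continuous surjection $\phi:K\to K$, and $\phi\circ h=\sigma^R\circ\phi$.
\end{pro}

\begin{proof}
By \eqref{eq:cut}, every track of $(G_t)$ can be cut into $N_0$ subpaths of diameter $<\delta$, for some $N_0$. The path $\{\Phi_t(x):n\le t\le n+1\}$ is the image of such a track under $\sigma^{-nR}$, so by Lemma~\ref{lem:shrink} its diameter is at most $2N_0\lambda^{-nR}$. These bounds are summable and independent of $x$, which proves uniform convergence. The limit $\phi$ is continuous, and it is onto because every $\Phi_t$ is onto and $K$ is compact. Finally, let $n\to\infty$ in the identity $\Phi_n\circ h=\sigma^R\circ\Phi_{n+1}$.
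\end{proof}

With $\Phi_\infty=\phi$, the map $(x,t)\mapsto\Phi_t(x)$ is continuous on $K\times[0,\infty]$. We write $\Gamma(x)$ for the track of $x$ under this family. It is a path from $x$ to $\phi(x)$.

\begin{pro}\label{pro:fibers}
For every $\eps>0$ there is $N$ such that $r(n,\eps,\phi^{-1}(y))\le2Nn+1$ for all $y\in K$ and $n\ge1$.
\end{pro}

\begin{proof}
By \eqref{eq:cut}, choose $N$ such that every $\Gamma(x)$ can be cut into $N$ subpaths of diameter $<\eps/2$. Let $E\subset\phi^{-1}(y)$ be an $(n,\eps)$-separated set with $m\ge2$ points. Take $p$ so large that $2^{-p}<\eps/4$ and that Lemma~\ref{lem:order}, for the isotopy $(\Phi_t)_{t\in[0,n]}$, applies to all pairs of distinct points of $E$. List these points as $x^1,\dots,x^m$ with $\pi_p(x^1)\le\dots\le\pi_p(x^m)$.

Call an index $i<m$ a \emph{$k$-gap} if $d(h^k(x^i),h^k(x^{i+1}))>\eps$. Each of the $m-1$ indices is a $k$-gap for some $0\le k<n$. It therefore suffices to show that for each such $k$ there are at most $2N$ $k$-gaps.

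Fix $k$ and put $z^i=h^k(x^i)$ and $q=p+kR$. Since $\pi_p\circ\Phi_k=\pi_q\circ h^k$, Lemma~\ref{lem:order} gives
\begin{equation}\label{eq:increasing}
\pi_q(z^1)<\pi_q(z^2)<\dots<\pi_q(z^m).
\end{equation}
The paths $\Gamma(z^1)$ and $\Gamma(z^m)$ both end at $\sigma^{kR}(y)$. Their union is thus connected, and its image under $\pi_q$ contains every term of \eqref{eq:increasing}. This union consists of $2N$ paths $A_1,\dots,A_{2N}$ of diameter $<\eps/2$, so each term lies in one of the $2N$ intervals $\pi_q(A_j)$.

If $\pi_q(z^i)$ and $\pi_q(z^{i+1})$ both lie in $\pi_q(A_j)$, then by \eqref{eq:fiber} both $z^i$ and $z^{i+1}$ are within $2^{-q}<\eps/4$ of $A_j$, and hence $d(z^i,z^{i+1})<\eps$. So if $i$ is a $k$-gap, then $\pi_q(z^i)$ is the last term of \eqref{eq:increasing} in one of these intervals. This can happen for at most $2N$ indices $i$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:entropy} and \ref{thm:structure}}\label{sec:proof}

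\begin{proofof}{Theorem~\ref{thm:structure}}
Part (b) follows from Propositions~\ref{pro:limit} and \ref{pro:fibers}.

For (a), suppose that $y:=h(x)\ne x$. Take $p$ from Lemma~\ref{lem:order} for an isotopy from $\id$ to $h$ and for $\eps=d(x,y)/2$. We may assume that $\pi_p(x)\le\pi_p(y)$; in the other case, reverse all inequalities between values of $\pi_p$ below. The lemma, applied to the pair $x,y$ at both ends of the isotopy, gives
\[
\pi_p(x)<\pi_p(y)<\pi_p(h(y)).
\]
So the closed set $V=\{z\in K:\pi_p(z)\ge\pi_p(y)\}$ contains $y$ but not $x$.

We claim that $h(V)\subset V$. Given $z\in V$, at least one point $w\in\{x,y\}$ satisfies $d(w,z)\ge\eps$. Since $\pi_p(w)\le\pi_p(z)$, the lemma gives
\[
\pi_p(h(z))>\pi_p(h(w))\ge\pi_p(y),
\]
as claimed. Hence $h^n(x)\in V$ for all $n\ge1$, and $x$ is not recurrent.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:entropy}}
If $(H_t)$ is an isotopy from $\sigma^R$ to $h$, then $(h^{-1}\circ H_t\circ\sigma^{-R})$ is an isotopy from $h^{-1}$ to $\sigma^{-R}$. As $\htop(h^{-1})=\htop(h)$, it is enough to treat $R\ge0$. For $R=0$, Theorem~\ref{thm:structure}(a) and (E2) give $\htop(h)=0$. For $R\ge1$, Theorem~\ref{thm:structure}(b), (E3) and (E1) give $\htop(h)=\htop(\sigma^R)=R\log s$.
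\end{proofof}

\begin{rem}
The same proofs work if $K_s$ is replaced by the inverse limit of $T_s$ on its core $[s-s^2/2,s/2]$, with $h$ and the isotopy defined only there. The proof of Theorem~\ref{thm:structure}(a) needs only continuous real functions $\pi_p$ satisfying \eqref{eq:fiber}. It therefore shows that on any chainable continuum, a homeomorphism isotopic to the identity has zero entropy. Lemma~\ref{lem:shrink} is where expansion enters, and we do not treat the extension of Theorem~\ref{thm:entropy} to renormalizable quadratic maps, for which see \cite{BS2,BS3}.
\end{rem}

\end{document}
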